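\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[]{On intriguing sets with small parameters in finite classical polar spaces of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime power $q$. We classify the intriguing sets with parameter at most $q^{cr}$ in all finite classical polar spaces of large rank $r$ over $\F_q$, where $c>0$ depends only on $q$. There are no $m$-ovoids in this range. The tight sets in this range are exactly the sets of singular points covered by certain explicit families of subspaces over the prime field. No symmetry is assumed.
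\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cP$ be a finite classical polar space of rank $r\ge2$ over $\F_q$, where $q=p^h$ with $p$ prime. The regular sets of its collinearity graph are known as intriguing sets, and each of them is either an $i$-tight set or an $m$-ovoid \cite{BKLP}. We call $i$ or $m$ the parameter. These sets arise naturally from groups with two orbits on the points of $\cP$, and such groups were classified by Feng and Xiang \cite{FX}. They remark on how few intriguing sets are known in large rank, apart from those obtained by field reduction \cite{Kelly}. In this paper we drop the group, and determine all intriguing sets in large rank whose parameter lies below an exponential threshold.

For $m$-ovoids of $W(2r-1,q)$, $Q^-(2r+1,q)$ and $H(2r,q)$, a lower bound on $m$ that is exponential in $r$ is given in \cite{BKLP}. Much less is known for $Q^+(2r-1,q)$, $H(2r-1,q)$ and $Q(2r,q)$ with $q$ odd. The $p$-rank method of Blokhuis and Moorhouse \cite{BM} excludes $m=1$ in large rank. Bamberg, Bishnoi, Ihringer and Ravi \cite{BBIR} combined it with Ramsey's theorem to show that $m\log_p(2r+2+p)\ge\frac{r-1}{p-1}$, a bound of order $r/\log r$ for fixed $q$. Small tight sets have been classified in a series of papers, including \cite{DGHS,BeuM,Metsch,DM}. The ranges of $i$ treated there are bounded in terms of $q$ and do not grow with the rank. Our first result gives an exponential bound for $m$-ovoids in every family.

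\begin{thm}\label{thm_ovoid}
For each prime power $q$ there are constants $c>0$ and $r_0$ with the following property. If a finite classical polar space of rank $r\ge r_0$ over $\F_q$ has an $m$-ovoid, then $m>q^{cr}$.
\end{thm}

To describe the tight sets we need some notation. Let $(V,\kappa)$ be the formed space that defines $\cP$. For $q$ even we identify $Q(2r,q)$ with $W(2r-1,q)$, so that the sesquilinear form associated with $\kappa$ is always nondegenerate. Let $\la x,y\ra\in\F_p$ be the absolute trace of this sesquilinear form, and let $\perp$ refer to $\la\,,\ra$. Put
\[
(Q(x),\F)=\begin{cases}(\kappa(x),\F_q)&\text{if $\cP$ is orthogonal},\\ (\kappa(x,x),\F_{\sqrt q})&\text{if $\cP$ is unitary},\\ (0,\F_q)&\text{if $\cP$ is symplectic}.\end{cases}
\]
A vector $x$ is \emph{singular} if $Q(x)=0$. We call a nonempty family $\cW$ of $\F_p$-subspaces of $V$ \emph{admissible} if it is invariant under multiplication by $\F_q^*$, no two members share a nonzero singular vector, and each member $W$ is of one of the following types:
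\begin{enumerate}
\item[(T1)] $\cP$ is symplectic, $|W|=q^r$ and $W^\perp\in\cW$;
\item[(T2)] $\cP$ is orthogonal or unitary, and for some subfield $\F_0$ of $\F$ and some $t\in\F^*$, $W$ is an $\F_0$-subspace of size $q^r|\F|/|\F_0|$ on which $\tr_{\F/\F_0}(tQ)$ vanishes;
\item[(T3)] $\cP$ is $Q^-(2r+1,q)$ or $H(2r,q)$, $|W|=q^r|\F|$ and $W^\perp\in\cW$.
\end{enumerate}
We write $\cM(\cW)$ for the set of points of $\cP$ that are spanned by a vector in some member of $\cW$.

\begin{thm}\label{thm_tight}
For each prime power $q$ there are constants $c>0$ and $r_0$ with the following property. Let $\cM$ be an $i$-tight set of a finite classical polar space of rank $r\ge r_0$ over $\F_q$, with $i\le q^{cr}$. Then $\cM=\cM(\cW)$ for an admissible family $\cW$ with exactly $i$ members.
\end{thm}

The converse holds with no restriction on the rank or the parameter.

\begin{thm}\label{thm_conv}
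If $\cW$ is an admissible family, then $\cM(\cW)$ is a $|\cW|$-tight set of $\cP$.
\end{thm}

\begin{corollary}\label{cor_table}
Suppose in Theorem \ref{thm_tight} that $\cP$ appears in Table \ref{tab_blocks}. Then $\cM$ is a disjoint union of generators and of sets listed in the corresponding row.
\end{corollary}

\begin{table}[h]
\centering\caption{The components other than generators in Corollary \ref{cor_table}}\label{tab_blocks}
\begin{tabular}{|ccc|}\hline
$\cP$ & Component & Parameter\\ \hline
$Q^+(2r-1,q)$ & none & --\\
$Q(2r,q)$, $q$ odd & a Baer subquadric $Q(2r,\sqrt q)$, if $q$ is a square & $\sqrt q+1$\\
$H(2r-1,q)$ & a Baer subgeometry $W(2r-1,\sqrt q)$ & $\sqrt q+1$\\
$W(2r-1,p)$ & the points in $W\cup W^\perp$, where $\dim W=r$ & $2$\\
$Q^-(2r+1,p)$ & the singular points in $W\cup W^\perp$, where $\dim W=r+1$ & $2$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
The parameter of any intriguing set is at most $q^{r+1}+1$, so for fixed $q$ only the constants in Theorems \ref{thm_ovoid} and \ref{thm_tight} can be improved. Our $c$ is effective but small. The theorems say nothing about fixed rank and growing $q$, where the earlier results remain the relevant ones.
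\end{remark}

\begin{remark}
Subfields of arbitrarily large index occur in \textup{(T2)}. Let $q=q_0^b$ with $q$ and $b\ge3$ odd, let $\sigma:x\mapsto x^{q_0}$, and write $\tr$ for the trace to $\F_{q_0}$. Define $Q^-(2r+1,q)$ by $Q=\sum_{j=1}^rx_jy_j+N(z)$, with $N$ anisotropic on $\F_q^2$. Take an $\F_{q_0}$-subspace $W_0$ of $\F_q^2$ of dimension $b-1$ on which $\tr\circ N$ vanishes, and put
\[
W=\{(x,y,z)\mid y_j=x_j^\sigma-x_j^{\sigma^{-1}}\text{ for all }j,\ z\in W_0\}.
\]
Then $W$ is of type \textup{(T2)}. If $w\ne0$ is singular and $w,aw\in W$, then some $x_j\ne0$, and $e=a^\sigma-a$ satisfies $ex_j^\sigma=-e^{\sigma^{-1}}x_j^{\sigma^{-1}}$. Taking norms gives $e=0$, so $a\in\F_{q_0}$. (This is the calculation behind the scattered linear sets of \cite{LP}.) Hence the multiples of $W$ give a $\frac{q-1}{q_0-1}$-tight set in every rank. It contains no generator, since a generator in it would meet some member in more than $q^{r/2}$ vectors, and this intersection would meet each of its own multiples nontrivially.
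\end{remark}

We now comment on the proofs. The vectors over an intriguing set have a large Fourier transform on themselves, which forces large additive energy. The theorem of Gowers, Green, Manners and Tao on Marton's conjecture \cite{GGMT1,GGMT2} then places many of these vectors in a subspace. The link between biased bilinear sums and Marton's conjecture goes back to Ben-Sasson and Zewi \cite{BZ}. For $m$-ovoids the signs are now inconsistent. For tight sets the main work is to turn this weak information into an exact decomposition. One step, Lemma \ref{lem_subspace}, belongs to the circle of ideas around the idempotent theorem \cite{GS}. It is a form, for vector spaces, of the theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} that a graph whose least eigenvalue is small in absolute value has a large clique, and we borrow their squaring inequality. When $|V|=q^{2r}$, a tight set gives a strongly regular graph of Latin square type, and Bruck's theorem \cite{Bruck} offers another approach with a better exponent. That approach is not available in the other three families.

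The paper is organized as follows. Section 2 contains the notation and the general lemmas. We prove Theorem \ref{thm_ovoid} in Section 3. The proof of Theorem \ref{thm_tight} occupies Sections 4 and 5, which construct the family $\cW$ and determine the types of its members respectively. We prove Theorem \ref{thm_conv} in Section 6.

\section{Preliminaries}

\subsection{Notation and basic definitions}

From now on a subspace is an $\F_p$-subspace unless we say otherwise. We write $n=q^r$ and $s=|\F|$, and let $Z$ be the set of singular vectors, including $0$. A subspace contained in $Z$ is called \emph{null}. Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. In the orthogonal and unitary cases $Q$ is a nondegenerate quadratic form over $\F$, and $\la x,y\ra=\tr_{\F/\F_p}B(x,y)$. We always have $n^2\le|V|\le n^2s^2$. The upper bound is attained exactly for $Q^-(2r+1,q)$ and $H(2r,q)$, which are the cases where $Q$ is elliptic.

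Fix a nontrivial additive character $\psi$ of $\F_p$. For a function $\phi$ on $V$ we write $\phi(X)=\sum_{x\in X}\phi(x)$ and $\hat\phi(x)=\sum_v\phi(v)\psi(\la x,v\ra)$. For each subspace $U$ and each $y\in V$,
\begin{equation}\label{eqn_avg}
\frac1{|U|}\sum_{u\in U}\hat\phi(y+u)=\sum_{v\in U^\perp}\phi(v)\psi(\la y,v\ra).
\end{equation}
We write $1_X$ for the indicator function of $X$, and $\delta_0=1_{\{0\}}$.

Let $\theta_r$ be the ovoid number of $\cP$. It satisfies $\theta_r-1=q(\theta_{r-1}-1)$ and $n/q\le\theta_r-1\le qn$. A nonempty set $\cM$ of points is \emph{intriguing} if $|P^\perp\cap\cM|$ equals a constant $h_1$ for $P\in\cM$ and a constant $h_2$ for the other points $P$ of $\cP$. By \cite{BKLP} there are two possibilities:
\begin{enumerate}
\item[(1)] an $i$-tight set has $|\cM|=i\frac{q^r-1}{q-1}$, $h_2=i\frac{q^{r-1}-1}{q-1}$ and $h_1=h_2+q^{r-1}$;
\item[(2)] an $m$-ovoid has $|\cM|=m\theta_r$, $h_2=m\theta_{r-1}$ and $h_1=(m-1)\theta_{r-1}+1$.
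\end{enumerate}
Let $C$ be the set of nonzero vectors that span a point of $\cM$. For $x\ne0$ we have $\hat1_C(x)=q|P^\perp\cap\cM|-|\cM|$, where $P$ is the point spanned by $x$. Substituting the values above gives the following.

\begin{lemma}\label{lem_fourier}
The set $\cM$ is $i$-tight if and only if $g=1_C+i\delta_0$ satisfies $\hat g=ng$ on $Z$. If $\cM$ is an $m$-ovoid, then $\hat1_C=m(q-1)-(\theta_r-1)1_C$ on $Z\setminus\{0\}$.
\end{lemma}

\subsection{Singular vectors in subspaces}

Warning's theorem \cite[Chapter 6]{LN} states that if polynomials over $\F_p$ in $e$ variables, with degrees summing to $D$, have a common zero, then they have at least $p^{e-D}$ common zeros.

\begin{lemma}\label{lem_warning}
Let $X$ be a subspace of $V$.
\begin{enumerate}
\item[(1)] If $|X|>q^2$, then $X$ contains a nonzero singular vector.
\item[(2)] If $X$ is spanned by singular vectors and $v\notin X^\perp$, then at least $|X|/(pq^2)$ singular vectors of $X$ lie outside $v^\perp$.
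\item[(3)] $X$ contains a null subspace $X_0$ with $|X_0|^{h+1}\ge|X|/q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition $Q(x)=0$ amounts to at most $h$ quadratic equations over $\F_p$, which gives (1). For (2), add the equation $\la x,v\ra=1$; the system has a solution by hypothesis. For (3), let $X_0$ be a maximal null subspace of $X$. Then $X_1=\{x\in X\mid B(x,X_0)=0\}$ contains $X_0$ and has index at most $|X_0|^h$ in $X$. The map $Q$ is well defined on $X_1/X_0$, and has no nontrivial zero there by maximality. Hence $|X_1/X_0|\le q^2$, and (3) follows.
\end{proof}

\subsection{Two additive lemmas}

For a subset $T$ of a finite $\F_p$-vector space, let $E(T)$ be the number of solutions of $t_1+t_2=t_3+t_4$ in $T$.

\begin{lemma}\label{lem_pfr}
There is $a_1=a_1(p)\ge1$ such that the following holds. If $T\ne\emptyset$ and $E(T)\ge|T|^3/L$ with $L\ge2$, then some subspace $\Gamma$ satisfies $|\Gamma|\le p|T|$ and $|\Gamma\cap T|\ge L^{-a_1}|T|$.
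\end{lemma}
\begin{proof}
By the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}, there is $T'\subseteq T$ with $|T'|\ge L^{-O(1)}|T|$ and $|T'+T'|\le L^{O(1)}|T'|$. By \cite{GGMT1,GGMT2}, a set $T'$ with $|T'+T'|\le K|T'|$ is covered by $(2K)^{O(p^3)}$ cosets of a subspace of size at most $|T'|$. Let $\Gamma$ be the span of the coset that contains the most elements of $T'$.
\end{proof}

\begin{lemma}\label{lem_subspace}
There is $a_2=a_2(p)\ge1$ such that the following holds. Let $X$ be a finite $\F_p$-vector space, let $S\subseteq X\setminus\{0\}$ and $K\ge2$, and let $1\le i\le K$. Suppose that $f=1_S+i\delta_0$ has nonnegative Fourier coefficients and has mean at least $1/K$. Then $S\cup\{0\}$ contains a subspace of size at least $K^{-a_2}|X|$.
\end{lemma}
\begin{proof}
Put $\gamma=1/(64a_1+16)$. Let $\beta\le\frac12$ be a small positive number with $p^\beta\le2$, to be chosen in terms of $p$. In this proof, implied constants depend on $p$ but not on $\beta$.

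Write $\alpha(Y)$ for the mean of $f$ on a subspace $Y$. Choose $Y$ to maximize $\alpha(Y)|Y|^\beta$, and put $\alpha=\alpha(Y)$. Since $f\le K$, we have $|Y|\ge K^{-2/\beta}|X|$ and $\alpha\ge1/K$. We may assume that $|Y|\ge K^{2+2/\gamma}$, since otherwise the zero subspace will do for large $a_2$.

Write $f|_Y=\sum_\xi\nu(\xi)\xi$, where $\xi$ runs over the character group of $Y$, which we write additively. Each $\nu(\xi)$ is a sum of Fourier coefficients of $f$, so $\nu\ge0$. We have $\nu(0)=\alpha$ and $\sum\nu(\xi)=i$. The identity $f^2=f+(i^2-i)\delta_0$ gives
\begin{equation}\label{eqn_idem}
\nu*\nu=\nu+\tau,\qquad\sum_\xi\nu(\xi)^2=\alpha+\tau,\qquad\text{where }\tau=\frac{i^2-i}{|Y|}\le K^{-2/\gamma}\le\alpha.
\end{equation}
If $\Gamma$ is a subspace of characters, then $\nu(\Gamma)$ is the mean of $f$ on the annihilator of $\Gamma$. The choice of $Y$ therefore gives
\begin{equation}\label{eqn_max}
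\nu(\Gamma)\le\alpha|\Gamma|^\beta,\qquad\text{and in particular}\quad\nu(\xi)\le(p^\beta-1)\alpha\le\alpha\ \text{ for }\xi\ne0.
\end{equation}

Let $\mu(N)$ be the maximum of $\nu(T)$ over $|T|\le N$. Summing the first identity of \eqref{eqn_idem} over $T+T$ gives $\mu(N)^2\le\mu(N^2)+N^2\tau$. Suppose that $\mu(N)>2N^\gamma$ for some $N\ge2$. Then $N<K^{1/\gamma}$, and we take the largest such $N$. We obtain $\mu(N^2)>4N^{2\gamma}-1>2N^{2\gamma}$, a contradiction. It follows that
\begin{equation}\label{eqn_growth}
\nu(T)\le4|T|^\gamma\quad\text{for every set $T$ of characters.}
\end{equation}

We claim that $\alpha>\frac23$. Suppose not. Then $\sum_{\xi\ne0}\nu(\xi)^2\ge\alpha/3$. Hence, for some $\rho\in\{1,\frac12,\frac14,\ldots\}$, the set $T=\{\xi\ne0\mid\rho\alpha/2<\nu(\xi)\le\rho\alpha\}$ satisfies $\sum_T\nu(\xi)^2\ge\rho^{1/2}\alpha/12$. We have
\[
|T|\le8\rho^{-2}\alpha^{-1},\qquad\nu(T)\ge\rho^{-1/2}/12,
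\]
so \eqref{eqn_growth} gives $\rho\gg\alpha^{4\gamma}$. Put $f_T=\sum_T\nu(\xi)\xi$. On $Y$, the mean of $ff_T$ is $\sum_T\nu(\xi)^2$, and the mean of $f^{4/3}$ is at most $\alpha+\tau\le2\alpha$. By H\"older's inequality the mean of $|f_T|^4$ is $\gg\rho^2\alpha$. This mean is at most $(\rho\alpha)^4E(T)$, so $E(T)\gg\rho^{-2}\alpha^{-3}\gg\rho^4|T|^3$. By Lemma \ref{lem_pfr} there is a subspace $\Gamma$ with $|\Gamma|\le p|T|$ and $\nu(\Gamma)\gg\rho^{4a_1}\nu(T)\gg\rho^{4a_1}$. On the other hand $\nu(\Gamma)\ll\alpha|T|^{1/2}\ll\alpha^{1/2}\rho^{-1}$ by \eqref{eqn_max}. Therefore
\[
\alpha^{1/2}\gg\rho^{4a_1+1}\gg\alpha^{4\gamma(4a_1+1)}=\alpha^{1/4}.
\]
Thus $\alpha\gg1$, and so $\rho\gg1$. But $T$ is nonempty, so $\rho<2(p^\beta-1)$ by \eqref{eqn_max}. This is a contradiction once $\beta$ is small enough, and the claim follows.

For $\xi\ne0$ we now have $\nu(\xi)+\tau=(\nu*\nu)(\xi)\ge2\alpha\nu(\xi)$, so $\nu(\xi)\le3\tau$. By \eqref{eqn_idem} we get $\alpha(1-\alpha)\le3\tau i$. The number of zeros of $f$ in $Y$ is thus $(1-\alpha)|Y|+i-1\le6K^3$. A random subspace of index $p^j$ contains a given nonzero vector with probability at most $p^{-j}$. Hence some subspace of index at most $6pK^3$ in $Y$ avoids all these zeros. This completes the proof.
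\end{proof}

\section{Proof of Theorem \ref{thm_ovoid}}

In Sections 3--5 we fix $q$, and put
\[
\eta=\frac1{8(h+1)},\qquad c=\frac{\eta}{8a_1a_2}.
\]
We assume that $r$ is sufficiently large in terms of $q$. Implied constants depend only on $q$, and $o(1)$ refers to $r\to\infty$. By Lemma \ref{lem_warning}(3),
\begin{equation}\label{eqn_null}
\text{every subspace of size at least $n^{1/2}$ contains a null subspace of size at least $n^{3\eta}$.}
\end{equation}
The next result is used for both kinds of intriguing sets.

\begin{proposition}\label{prop_energy}
Let $\cM$ be an intriguing set with parameter $k\le n^c$, and let $A\subseteq C$ with $|A|\ge n/10$. Then there is a null subspace $X$ with $|X|\ge n^{3\eta}$ and $|A\cap X^\perp|\gg n^{1-3a_1c}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_fourier}, $\hat1_C$ is constant on $C$, with absolute value $\gg n$. Also $|C|\ll kn$ and $C=-C$. By H\"older's inequality and Parseval's identity,
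\[
n|A|\ll\Big|\sum_{x\in A}\hat1_C(x)\Big|=\Big|\sum_{y\in C}\hat1_A(y)\Big|\le|C|^{3/4}\big(|V|\,E(A)\big)^{1/4}.
\]
As $|V|\ll n^2$, this gives $E(A)\gg|A|^4/(k^3n)\gg|A|^3/k^3$. By Lemma \ref{lem_pfr} there is a subspace $\Gamma$ with $|\Gamma|\ll n^{1+c}$ and $|A\cap\Gamma|\gg n^{1-3a_1c}$. We have $|\Gamma^\perp|\ge n^{1/2}$, so \eqref{eqn_null} provides a null subspace $X\le\Gamma^\perp$ of the required size. Since $\Gamma\le X^\perp$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ovoid}]
Suppose that $\cM$ is an $m$-ovoid with $m\le n^c$. We have $|C|\ge n/2$, so Proposition \ref{prop_energy} applies with $A=C$. By Lemma \ref{lem_fourier}, $\hat1_C\le m(q-1)$ on $X\setminus\{0\}$. Hence \eqref{eqn_avg} gives
\[
n^{1-3a_1c}\ll|C\cap X^\perp|=\frac1{|X|}\sum_{x\in X}\hat1_C(x)\le\frac{|C|}{|X|}+m(q-1)\ll n^{1+c-3\eta}.
\]
This is impossible for large $r$, because $(3a_1+1)c\le\eta/2$.
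\end{proof}

\section{Proof of Theorem \ref{thm_tight}: the decomposition}

Let $\cM$ be an $i$-tight set with $i\le n^c$. Put $g=1_C+i\delta_0$, $F=\hat g/n$ and $\eps=n^{-\eta/2}$. Then $F=g$ on $Z$, $g(V)=in$, and $i^2\eps=o(1)$. For a subspace $U$, let $F_U(y)$ be the mean of $F$ on $y+U$. By \eqref{eqn_avg},
\begin{equation}\label{eqn_FU}
F_U(y)=\frac1n\sum_{v\in U^\perp}g(v)\psi(\la y,v\ra).
\end{equation}
Taking $y=0$, we obtain
\begin{equation}\label{eqn_mass}
g(U^\perp)=n\Big(1+\frac{i-1}{|U|}\Big)\qquad\text{whenever }U\subseteq C\cup\{0\}.
\end{equation}
A \emph{core} is a subspace $U\subseteq C\cup\{0\}$ with $|U|\ge n^{2\eta}$. We first show that cores are plentiful.

\begin{lemma}\label{lem_core}
If $A\subseteq C$ and $|A|\ge n/10$, then there is a core $U$ with $|A\cap U^\perp|\gg n^{1-3\eta/8}$.
\end{lemma}
\begin{proof}
Take $X$ as in Proposition \ref{prop_energy}. Since $X$ is null, $F|_X=1_{C\cap X}+i\delta_0$. The Fourier coefficients of $F|_X$ are the numbers $g(v+X^\perp)/n\ge0$, and its mean is $g(X^\perp)/n\gg n^{-3a_1c}$. Lemma \ref{lem_subspace} with $K=n^{4a_1c}$ gives a subspace $U\le X$ in $C\cup\{0\}$ of size at least $n^{3\eta-\eta/2}$. This is a core, and $X^\perp\le U^\perp$.
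\end{proof}

Each core now determines a much larger subspace.

\begin{lemma}\label{lem_WU}
For each core $U$ there is a subspace $W_U\ge U$, spanned by singular vectors, such that
\begin{enumerate}
\item[(1)] $F_U(y)=1_{W_U}(y)+O(\eps)$ for all $y\in Z$,
\item[(2)] $g(U^\perp\setminus W_U^\perp)=O(\eps n)$.
\end{enumerate}
It is uniquely determined by \textup{(1)}, and $W_{aU}=aW_U$ for $a\in\F_q^*$.
\end{lemma}
\begin{proof}
Let $y\in Z$, and put $U_y=\{u\in U\mid B(y,u)=0\}$. This subspace has index at most $q$ in $U$, and $y+U_y=(y+U)\cap Z$. By \eqref{eqn_mass} we have $g(U_y^\perp\setminus U^\perp)=O(\eps n)$, so \eqref{eqn_FU} gives
\begin{equation}\label{eqn_Uy}
F_{U_y}(y)=F_U(y)+O(\eps).
\end{equation}
Since $g\ge0$, each Fourier coefficient of the function $u\mapsto F(y+u)$ on $U_y$ is bounded in absolute value by the corresponding coefficient of $u\mapsto F(u)$. Hence the variance of $F$ on $y+U_y$ is at most its variance on $U_y$, which is at most $i^2/|U_y|=O(\eps)$. If $y\notin U$, then $F$ takes only the values $0$ and $1$ on $y+U_y$, so its mean there is within $O(\eps)$ of $0$ or $1$. If $y\in U$, then $F_U(y)=F_U(0)=1+O(\eps)$. Thus $F_U(y)$ is within $O(\eps)$ of $0$ or $1$ for every $y\in Z$.

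For $y\in V$ put $e(y)=g(U^\perp\setminus y^\perp)/n$. As $g1_{U^\perp}$ is invariant under $\F_p^*$, we have $F_U(y)=F_U(0)-\frac p{p-1}e(y)$. So the set $S=\{y\in Z\mid e(y)<\frac14\}$ contains $U$, and consists of exactly those $y\in Z$ with $F_U(y)=1+O(\eps)$. Moreover $e=O(\eps)$ on $S$.

Let $W$ be maximal among the subspaces that contain $U$, are spanned by singular vectors, and satisfy $W\cap Z\subseteq S$. Count the pairs $(v,y)\in U^\perp\times(W\cap Z)$ with $\la y,v\ra\ne0$, giving each the weight $g(v)$. By Lemma \ref{lem_warning}(2),
\[
\frac{|W|}{pq^2}\,g(U^\perp\setminus W^\perp)\le n\sum_{y\in W\cap Z}e(y)\ll\eps n|W|.
\]
Thus $W$ satisfies (2). If $y\in S$, it follows that $e=O(\eps)$ on all of $W+\F_py$. The singular vectors of this subspace therefore lie in $S$, and $y\in W$ by maximality. Hence $S=W\cap Z$, and $W_U=W$ satisfies (1).

Finally, by (1) and \eqref{eqn_Uy}, $W_U$ is spanned by those $y\in Z$ for which the mean of $g$ on $(y+U)\cap Z$ exceeds $\frac12$. This description is compatible with multiplication by scalars, which proves the last assertion.
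\end{proof}

\begin{lemma}\label{lem_dichotomy}
Let $U$ and $U'$ be cores. If $|U'\cap W_U|\ge n^\eta$, then $W_{U'}=W_U$ and $g(U'^\perp\setminus U^\perp)=O(\eps n)$. Otherwise $W_{U'}\ne W_U$ and $g(U^\perp\cap U'^\perp)=O(\eps n)$.
\end{lemma}
\begin{proof}
Put $X=U'\cap W_U$, and suppose first that $|X|\ge n^\eta$. Then $g(X^\perp)=n+O(\eps n)$ by \eqref{eqn_mass}. The subspace $X^\perp$ contains $U'^\perp$ and $W_U^\perp$, each of which has $g$-mass $n+O(\eps n)$. Together with Lemma \ref{lem_WU}(2), this shows that the symmetric difference of $U^\perp$ and $U'^\perp$ has $g$-mass $O(\eps n)$. So $F_U-F_{U'}=O(\eps)$ by \eqref{eqn_FU}, and $W_U=W_{U'}$ by Lemma \ref{lem_WU}(1).

If $|X|<n^\eta$, then $U'\not\le W_U$, so $W_{U'}\ne W_U$. By \eqref{eqn_FU} and Lemma \ref{lem_WU}(1),
\[
\frac{g(U^\perp\cap U'^\perp)}n=\frac1{|U'|}\sum_{y\in U'}F_U(y)=\frac{|X|}{|U'|}+O(\eps)=O(\eps).\qedhere
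\]
\end{proof}

Let $\cW$ be the set of all the subspaces $W_U$, where $U$ runs over the cores. It is invariant under $\F_q^*$ by Lemma \ref{lem_WU}. Since $g$ is integer valued, the approximations above now yield an exact identity.

\begin{proposition}\label{prop_decomp}
We have $g=\sum_{W\in\cW}1_{W\cap Z}$. In particular $|\cW|=i$, no two members of $\cW$ share a nonzero singular vector, and $\cM=\cM(\cW)$.
\end{proposition}
\begin{proof}
For each $W\in\cW$ choose a core $U(W)$ with $W_{U(W)}=W$. Each $U(W)^\perp$ has $g$-mass at least $n$, and by Lemma \ref{lem_dichotomy} any two of them overlap in mass $O(\eps n)$. Any $i+1$ of them would thus cover mass at least $(i+1)n-O(i^2\eps n)>g(V)$. Hence $|\cW|\le i$.

Let $A$ be the set of vectors of $C$ that lie in no $U(W)^\perp$. Suppose that $|A|\ge n/10$, take $U$ as in Lemma \ref{lem_core}, and put $W=W_U$. By Lemma \ref{lem_dichotomy},
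\[
n^{1-3\eta/8}\ll|A\cap U^\perp|\le g\big(U^\perp\setminus U(W)^\perp\big)\ll n^{1-\eta/2},
\]
a contradiction. Therefore $|A|<n/10$, and
\[
\sum_{v\in V}\Big|g(v)-\sum_{W\in\cW}g(v)1_{U(W)^\perp}(v)\Big|\le\frac n{10}+O(i^2\eps n).
\]
Take Fourier transforms and evaluate at $y\in Z$. By \eqref{eqn_FU} and Lemma \ref{lem_WU}(1),
\[
\Big|g(y)-\sum_{W\in\cW}1_W(y)\Big|\le\frac1{10}+O(i^2\eps)<1.
\]
The left side is an integer, so it is zero. The remaining assertions follow from $g(0)=i$ and $g=1_C$ elsewhere.
\end{proof}

\section{Proof of Theorem \ref{thm_tight}: the types of the subspaces}

We keep the notation of Section 4. It remains to show that each member of $\cW$ is of type (T1), (T2) or (T3).

\begin{lemma}\label{lem_partner}
For each $W\in\cW$ we have $|W\cap Z|=(1+o(1))n$, and there is $W'\in\cW$ with $W'\le W^\perp$.
\end{lemma}
\begin{proof}
We have $g(W^\perp)\ge n/2$ by \eqref{eqn_mass} and Lemma \ref{lem_WU}(2). By Proposition \ref{prop_decomp}, some $W'\in\cW$ satisfies $|W'\cap W^\perp|\ge n/(2i)\ge n^{1/2}$. By \eqref{eqn_null}, this intersection contains a null subspace $U$ of size at least $n^{3\eta}$. Then $U$ is a core, and $W_U=W'$ by Lemma \ref{lem_dichotomy}. Since $W\le U^\perp$ and $g\ge1$ on $W\cap Z$, \eqref{eqn_mass} and Lemma \ref{lem_WU}(2) give
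\[
|W\cap Z|\le n+O(\eps n),\qquad|(W\cap Z)\setminus W'^\perp|=O(\eps n).
\]
The first inequality holds for all $i$ members of $\cW$, and the sum of their left sides is $g(V)=in$. Hence $|W\cap Z|=n+O(i\eps n)$. If some $v\in W'$ were outside $W^\perp$, then Lemma \ref{lem_warning}(2) would contradict the second estimate. Therefore $W'\le W^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tight}]
Take $W$ and $W'$ as in Lemma \ref{lem_partner}. Their sizes are powers of $p$, so both are at least $n$. If $\cP$ is symplectic, then $|V|=n^2$. It follows that $|W|=n$ and $W'=W^\perp$, and we have (T1).

Suppose that $\cP$ is orthogonal or unitary. Then $|W|\le ns^2$, and $W'$ has index at most $s^2$ in $W^\perp$. Put
\[
\Lambda=\{t\in\F\mid\tr_{\F/\F_p}(tQ)\text{ vanishes on }W\}.
\]
For $t\in\F^*$, the radical of the bilinear form $\tr_{\F/\F_p}(tB)$ on $W$ is $R_t=W\cap t^{-1}W^\perp$. We claim that
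\begin{equation}\label{eqn_equiv}
|R_t|>s^2q^2\iff tW=W'\iff t\in\Lambda.
\end{equation}
If $|R_t|>s^2q^2$, then $|W\cap t^{-1}W'|>q^2$. By Lemma \ref{lem_warning}(1), the members $W$ and $t^{-1}W'$ of $\cW$ share a nonzero singular vector, so they are equal. If $tW=W'$, then $R_t=W$. The function $\tr_{\F/\F_p}(tQ)$ is then additive on $W$, and it vanishes on the singular vectors, which span $W$. So $t\in\Lambda$. Finally, $t\in\Lambda$ implies $R_t=W$. This proves \eqref{eqn_equiv}.

The Gauss sum $\sum_{w\in W}\psi(\tr_{\F/\F_p}(tQ(w)))$ has absolute value at most $(|W||R_t|)^{1/2}$ for $t\ne0$. Summing over $t\in\F$ and using \eqref{eqn_equiv}, we obtain $|W\cap Z|=|W||\Lambda|/s+O(n^{1/2})$. The main term is a power of $p$, so Lemma \ref{lem_partner} gives
\[
|W|=ns/|\Lambda|.
\]

Suppose that $\Lambda$ contains some $t\ne0$, and let $\F_0$ be the subfield $\{a\in\F\mid aW\le W\}$. Then $\Lambda=t\F_0$ by \eqref{eqn_equiv}. Hence $\tr_{\F/\F_0}(tQ)$ vanishes on $W$ and $|W|=ns/|\F_0|$, so we have (T2).

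Suppose that $\Lambda=0$, so that $|W|=ns$. By \eqref{eqn_equiv}, $W'$ is not a multiple of $W$ by an element of $\F^*$. The argument above, with the roles of $W$ and $W'$ exchanged, then gives $|W'|=ns$. As $|W||W'|\le|V|\le n^2s^2$, the form $Q$ is elliptic and $W'=W^\perp$. We have (T3), and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_table}]
We use the family $\cW$ just constructed. The last two rows of Table \ref{tab_blocks} are immediate, since $\F=\F_p$ there and $W\ne W^\perp$ in (T3). In the first three rows every member $W$ is of type (T2). Let $b=[\F:\F_0]$. A totally singular subspace of the form $\tr_{\F/\F_0}(tQ)$ has size at most $|V|^{1/2}$. This forces $b=1$ in the first and third rows, and $b\le2$ in the second. In the orthogonal case, $b=1$ means that $W$ is a generator.

For $H(2r-1,q)$, $W$ is a null $\F_{\sqrt q}$-subspace of dimension $2r$. If it is an $\F_q$-subspace, then it is a generator. Otherwise $W\cap aW=0$ for $a\notin\F_{\sqrt q}$, so $W$ defines a Baer subgeometry on which a multiple of $\kappa$ is symplectic.

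For $Q(2r,q)$ with $b=2$, take $a\notin\F_0$. Then $W\cap aW$ is an $\F_q$-subspace on which the values of $Q$ lie in a one-dimensional $\F_0$-subspace of $\F_q$. It is therefore null, and so it is zero because $aW\ne W$. Thus $W$ defines a Baer subgeometry that meets $\cP$ in a $Q(2r,\sqrt q)$.
\end{proof}

\section{Proof of Theorem \ref{thm_conv}}

In this section $r\ge2$ is arbitrary. Write $\Psi=\psi\circ\tr_{\F/\F_p}$.

\begin{lemma}\label{lem_selfdual}
Suppose that $Q$ is elliptic. Let $\phi$ be an $\F^*$-invariant function on $V$ with $\hat\phi=ns\phi$. Then $g=\phi1_Z$ satisfies $\hat g=ng$ on $Z$.
\end{lemma}
\begin{proof}
Fix $x\in Z$, and put $G_t=\sum_v\phi(v)\Psi(tQ(v)+B(x,v))$, so that $\hat g(x)=s^{-1}\sum_{t\in\F}G_t$. Let $t\ne0$. Since $Q$ is elliptic, completing the square gives
\[
\sum_v\Psi\big(tQ(v)+B(u,v)\big)=-ns\,\Psi(-Q(u)/t)\qquad\text{for }u\in V.
\]
Substitute $\phi=\hat\phi/(ns)$ in the definition of $G_t$, and then replace $z$ by $-tz$. We obtain
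\[
G_t=-\sum_z\phi(z)\Psi\Big(-\frac{Q(z)+B(x,z)}t\Big)=-\sum_z\phi(z)\Psi\big(-tQ(z)+B(x,z)\big)=-G_{-t}.
\]
Hence $\sum_{t\ne0}G_t=0$, and $\hat g(x)=G_0/s=n\phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
Put $g=\sum_{W\in\cW}1_{W\cap Z}$. By admissibility $g=1_C+|\cW|\delta_0$, where $C$ is the set of nonzero vectors over $\cM(\cW)$. By Lemma \ref{lem_fourier} it suffices to show that $\hat g=ng$ on $Z$. In the symplectic case this follows from $\hat1_W=n1_{W^\perp}$. In the other cases the condition is linear in $g$, so we may treat the members of $\cW$ in groups.

The members of type (T3) are permuted by $\F^*$ and by $\perp$, and each has size $ns$. So Lemma \ref{lem_selfdual} applies to the sum of their indicator functions.

The members of type (T2) form a union of $\F^*$-orbits. Consider the orbit of one such $W$, with its field $\F_0$ and scalar $t$. If $Q$ is not elliptic, we embed $(V,Q)$ in an elliptic space of size $n^2s^2$ over $\F$. This does not change the Fourier transform on $V$ of a function supported on $V$, so we may assume that $Q$ is elliptic. Then $Q_0=\tr_{\F/\F_0}(tQ)$ is elliptic over $\F_0$, and $W$ is a maximal totally singular subspace for $Q_0$. The orthogonal complement of $W$ for $Q_0$ is $(tW)^\perp$, and $(tW)^\perp/W$ is an anisotropic plane. Let $Y$ run over the $|\F_0|+1$ subspaces over $\F_0$ that lie strictly between $W$ and $(tW)^\perp$. Each has size $ns$ and satisfies $Y\cap Z=W\cap Z$, and they are permuted by $Y\mapsto(tY)^\perp$. Since $(aY)^\perp=a^{-1}t(tY)^\perp$ for $a\in\F^*$, the function
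\[
\phi=\sum_{a\in\F^*}\sum_Y1_{aY}
\]
satisfies the hypotheses of Lemma \ref{lem_selfdual}. The product $\phi1_Z$ is a positive multiple of the sum of the functions $1_{W_1\cap Z}$ over the members $W_1$ of the orbit of $W$. This completes the proof.
\end{proof}

\end{document}
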